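# Global Identification of Overcomplete Dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnass (2015) proved that a dictionary $\Phi\in\mathbb R^{d\times K}$ lies within $\varepsilon$ of a local maximum of the $S$-response criterion, given $O(K^3dS\varepsilon^{-2})$ noisy $S$-sparse signals. We show that the criterion identifies $\Phi$ globally, and from far fewer signals. For well-conditioned incoherent dictionaries, sparsity levels up to $O(d/\log K)$ and constant signal to noise ratio, $O(K\log K)$ signals suffice for the global maximiser to be unique up to signs and ordering. It equals the estimate of an oracle that knows all supports and signs, and for $S\gtrsim\log K$ its error is of exact order $\sqrt{K/N}$. The result requires the dynamic range of the large coefficients to be below $1+\sqrt2$, and this constant is sharp. For any other bounded dynamic range a two-stage criterion returns the same estimate. Under the original hypotheses alone, we also lower the sample size for local identification to nearly linear in $K$ for well-conditioned dictionaries.

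## 1 Introduction

Images, recordings and the activations of neural networks have thousands of coordinates, yet a few building blocks often describe each of them well. If the building blocks, or atoms, are the unit norm columns of a $d\times K$ dictionary $\Phi$, then a data matrix $Y=(y_1,\dots,y_N)$ satisfies
$$Y\approx\Phi X,$$
where each column of $X$ has only $S\ll d\le K$ significant entries. Dictionary learning looks for such a factorisation, usually by optimising a criterion. To interpret the learned atoms, one needs to know that the best-scoring dictionary is the one that generated the data, and how many signals this takes.

For overcomplete dictionaries most answers are local. Gribonval, Jenatton and Bach (2015) found a local optimum near $\Phi$ for the $\ell_1$ criterion. Schnass (2015) introduced the $S$-response criterion and found one for sparsity levels up to $O(\mu^{-2}/\log K)$, where $\mu$ is the coherence, using $O(K^3dS\varepsilon^{-2})$ signals. Later work turned to algorithms. Iterative thresholding and $K$ means (ITKM) converges from a good initialisation with $O(K\log K\,\varepsilon^{-2})$ fresh signals per iteration (Schnass, 2018). Pali and Schnass (2023) and Ruetz and Schnass (2023) found larger regions of contraction for related schemes. Whether the generating dictionary is a global optimiser is raised as an open question in Schnass (2018).

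Global guarantees have come from other methods. Clustering works up to about $S=\sqrt d$ (Arora, Ge and Moitra, 2014). Sum-of-squares and spectral methods go further at a large polynomial sample cost (Barak, Kelner and Steurer, 2015; Ma, Shi and Steurer, 2016; Novikov and White, 2023). For noiseless signals there is also a globally correct volume criterion (Sun and Huang, 2025).

Here we prove that the response criterion itself is globally correct with nearly linearly many noisy signals, and we determine the dynamic range at which this ceases to be true. Sections 2 and 3 set up the notation and the criterion. Section 4 treats the asymptotic problem, and Section 5 contains the finite sample results, including our main result, Theorem 4. Section 6 compares them with earlier work. The proofs are in the appendix.

## 2 Notations and Conventions

A **dictionary** $\Phi=(\phi_1,\dots,\phi_K)$ consists of $K\ge d$ unit vectors in $\mathbb R^d$, and $\mathcal D$ is the set of all dictionaries of this size. We write $\Phi^\star$ for the transpose and $\Phi_I$ for the columns indexed by $I$. The **coherence** is $\mu=\max_{j\ne k}|\langle\phi_j,\phi_k\rangle|$. The **upper frame constant** is $B=\|\Phi\|_{2\to2}^2\in[1,K]$, and tight frames have $B=K/d$.

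We use the distance $d(\Psi,\Phi)=\max_k\|\psi_k-\phi_k\|_2$. Its minimum over all signed permutations of the atoms of $\Psi$ is denoted by $d_s(\Psi,\Phi)$. Finally, $t_+=\max\{t,0\}$, and $1\le S<K$ throughout.

## 3 The Response Maximisation Criterion

The criterion is to maximise over $\Psi\in\mathcal D$ the function
$$F_N(\Psi)=\frac1N\sum_{n=1}^N\max_{|I|=S}\|\Psi_I^\star y_n\|_1 .$$
Its asymptotic version is $F_\infty=\mathbb EF_N$.

We keep the signal model of Schnass (2015). The $y_n$ are independent copies of
$$y=\frac{\Phi x+r}{\sqrt{1+\|r\|_2^2}},\qquad x(j)=\sigma_jc_{p(j)} .$$
Here $c_1\ge\dots\ge c_K\ge0$ is a random sequence with $\|c\|_2=1$, $p$ is a uniform permutation and $\sigma$ is a uniform sign sequence. The noise $r$ has independent entries with $\mathbb Ee^{tr(i)}\le e^{t^2\rho^2/2}$ for all real $t$. The variables $c,p,\sigma,r$ are independent. Set
$$\gamma=\mathbb E(c_1+\dots+c_S),\qquad C_r=\mathbb E(1+\|r\|_2^2)^{-1/2},\qquad D=1+\mathbb E\|r\|_2^2\le1+d\rho^2 .$$

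The support of a signal is $I=p^{-1}(\{1,\dots,S\})$, and its sign pattern is $s(j)=\sigma_j\mathbf 1_{j\in I}$. Cauchy–Schwarz and averaging over $\sigma$ give
$$\|y\|_2^2\le\|\Phi x\|_2^2+1\le B+1,\qquad\mathbb E_\sigma\|y\|_2^2=1,\qquad\mathbb E\,s(j)y=\frac{C_r\gamma}K\phi_j .\tag{1}$$
Someone who knew all sign patterns could therefore form the **oracle dictionary** $\hat\Phi$, defined by
$$\hat\phi_j=\Sigma_j/\|\Sigma_j\|_2,\qquad\Sigma_j=\sum_ns_n(j)y_n .$$
These sums also appear in Schnass (2018) and Novikov and White (2023).

To compare $\hat\Phi$ with arbitrary dictionaries we use a standard bound for the sum of the $S$ largest entries of a vector (see Ogryczak and Tamir, 2003). For every threshold $t$,
$$\max_{|I|=S}\|\Psi_I^\star y\|_1\le St+\sum_k\big(|\langle\psi_k,y\rangle|-t\big)_+ .\tag{2}$$
Equality holds if $t$ separates the $S$ largest responses from the rest.

The right hand side scores each atom separately. Take $t$ just below $c_S$. A true atom earns $c_i-t$ when it is used with coefficient $c_i$. The mixture $(\phi_1+\phi_2)/\sqrt2$ earns $(c_i/\sqrt2-t)_+$, but twice as often. The true atom wins exactly when $c_i<(1+\sqrt2)t$. This suggests that the dynamic range decides whether identification is global.

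**Definition 1.** Let $0<\alpha\le1\le R$. The coefficients are *$(\alpha,R)$-sparse* if almost surely $c_S-c_{S+1}\ge\alpha/\sqrt S$ and $c_1\le Rc_S$.

The coefficients outside the support need not vanish. Exactly sparse coefficients of equal size have $\alpha=R=1$.

## 4 Asymptotic Results

We begin with two noiseless examples, which show what a global theorem has to assume.

**Example 1 (dynamic range).** Let $R>1+\sqrt2$, so that $g=(\sqrt2-1)R-1>0$, and fix $S\ge1+2/g$. Let $\Phi$ be an orthonormal basis. Take $c=\beta(R,\dots,R,1,0,\dots,0)$ with $S$ non-zero entries, where $\beta$ normalises $c$. These coefficients are $(1/R,R)$-sparse.

Form $\Psi$ by replacing $\phi_1,\phi_2$ with $(\phi_1\pm\phi_2)/\sqrt2$. Only three kinds of signal change their score.

- If exactly one of $\phi_1,\phi_2$ is used, with coefficient $R\beta$, then selecting both new atoms and dropping the smallest coefficient gains $g\beta$.
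- If exactly one is used, with coefficient $\beta$, the loss is at most $\beta$.
- If both are used, the loss is at most $R\beta$.

Hence
$$F_\infty(\Psi)-F_\infty(\Phi)\ge\frac{\beta}{K(K-1)}\Big(2(K-S)\big((S-1)g-1\big)-RS^2\Big),$$
which is positive for $K>S+RS^2/2$.

If instead $d(\Psi',\Phi)<\beta/2$, the $S$ largest responses of $\Psi'$ always have the true support and signs. Then (1) gives $F_\infty(\Psi')=\frac\gamma K\sum_j\langle\psi'_j,\phi_j\rangle\le F_\infty(\Phi)$. So for all large $K$, every global maximiser is at distance $d_s\ge\beta/2$ from $\Phi$.

**Example 2 (frame constant).** Let $\mu\le1/8$, $32/\mu\le S<K=d$ and $c_1=c_S=1/\sqrt S$. Let $\Phi^\star\Phi=(1-\mu)\mathrm{Id}+\mu\mathbf 1\mathbf 1^\star$, so that $\mu\le B/K\le2\mu$.

We have $F_\infty(\Phi)\le\sqrt S+S\mu$. Thus every $\Psi$ with $d_s(\Psi,\Phi)<1/\sqrt S$ scores less than $2\sqrt S+S\mu$. Now let all atoms equal $\Phi\mathbf 1/\|\Phi\mathbf 1\|_2$. By Khintchine's inequality $\mathbb E|\sum_j\sigma_ja_j|\ge\|a\|_2/\sqrt2$ (Szarek, 1976), this dictionary scores
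$$S\sqrt{B/K}\;\mathbb E\Big|\sum_jx(j)\Big|\ge S\sqrt{\mu/2}\ge2\sqrt S+S\mu .$$

So, unlike a local theorem, a global one needs bounds on $R$ and on $SB/K$. For a parameter $L\ge1$, typically a multiple of $\log K$, we will assume
$$\max\{\mu,\rho^2\}\le\frac\kappa{L^2}\qquad\text{and}\qquad S\Big(\frac BK+\rho^2\Big)\le\frac\kappa L .\tag{3}$$

**Theorem 2.** *For every $\alpha$ and every $R<1+\sqrt2$ there are $\kappa,C>0$ with the following property. If the coefficients are $(\alpha,R)$-sparse and (3) holds, then every global maximiser $\tilde\Psi$ of $F_\infty$ satisfies*
$$d_s(\tilde\Psi,\Phi)\le CK^2e^{-L/3}.$$

**Proof idea.** For samples of size $\lfloor e^L\rfloor$ we show that the criterion falls off quadratically with the distance from $\hat\Phi$, on all of $\mathcal D$. We then take expectations. See Appendix A.6. ∎

Example 1 satisfies (3) with $L=\kappa K/S$, for which the bound of the theorem tends to zero as $K\to\infty$. The theorem is therefore false for every $R>1+\sqrt2$.

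## 5 Finite Sample Size Results

We first improve the local result without any assumption on $R$ or $B$.

**Theorem 3.** *Assume that $c_S-c_{S+1}\ge\beta>0$ almost surely, and let $0<\varepsilon\le\beta/10$. Then $\hat\Phi$ is a strict local maximum of $F_N$ with $d(\hat\Phi,\Phi)\le2\varepsilon$, except with probability*
$$2(N+1)K\exp\Big(\frac{-(N-1)\varepsilon^2C_r^2\gamma^2}{2K(S+\varepsilon\sqrt{SB})}\Big)+2NK\exp\Big(\frac{-\beta^2}{28\max\{\mu,\rho\}^2+56\varepsilon^2}\Big).$$

**Proof idea.** A leave-one-out argument shows that thresholding with $\hat\Phi$ recovers every sign pattern. The criterion is then linear near $\hat\Phi$, so no covering of $\mathcal D$ is needed. See Appendix A.1. ∎

Appendix A.1 also checks that, under exactly the hypotheses of the main theorem of Schnass (2015), the precision of that theorem is reached with
$$N\approx\frac{K(S+\varepsilon\sqrt{SB})}{C_r^2\gamma^2\varepsilon^2}$$
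signals, up to one logarithmic factor. For $\gamma^2\approx S$, $C_r\approx1$ and $B\lesssim S^2$ this replaces $K^3dS\varepsilon^{-2}$ by $K\varepsilon^{-2}$.

We now state the main result.

**Theorem 4.** *For every $\alpha$ and every $R<1+\sqrt2$ there are $\kappa,C>0$ with the following property. Assume that the coefficients are $(\alpha,R)$-sparse, that (3) holds and that*
$$N\ge KDL/\kappa .$$
*Then the following holds except with probability $e^{-L}$.*

*(a) If $N\le e^L$, the global maximisers of $F_N$ over $\mathcal D$ are exactly the signed permutations of $\hat\Phi$, and*
$$d(\hat\Phi,\Phi)\le C\sqrt{\frac{K(D+L/S)}N}.\tag{4}$$
*If moreover $SD\ge CL$, then $\|\hat\phi_j-\phi_j\|_2\ge\frac15\sqrt{KD/N}$ for every $j$.*

*(b) If $N>e^L$, every global maximiser $\tilde\Psi$ satisfies $d_s(\tilde\Psi,\Phi)\le CK^2e^{-L/5}$.*

**Proof idea.** By (2) we can study the score of a single atom. A compression argument controls this score uniformly over the sphere, at an entropy cost of order $SD\log N$ rather than $Kd$. It shows that the score peaks exactly at the vectors $\pm\hat\phi_j$.

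A competing dictionary could still repeat the higher peaks and omit the lower ones. But then many signals would have more or fewer than $S$ large responses. We raise the threshold in (2) for the former and lower it for the latter. The resulting penalty exceeds the differences between the peaks. See Appendices A.2–A.4 and A.6. ∎

As an illustration, take a tight frame with $\mu\lesssim1/\log^2K$, noise with $\rho^2\le1/d$, and $L$ a multiple of $\log K$. For $\log K\lesssim S\lesssim d/\log K$ and any precision $\varepsilon$ that is at least an inverse power of $K$, global identification takes
$$N=O(K\log K+K\varepsilon^{-2})$$
signals. The lower bound in (a) shows that the second term cannot be improved for this criterion. Signal to noise ratios down to order $S\log K/d$ are also allowed, at the price of the factor $D$.

The threshold $1+\sqrt2$ is a property of the criterion rather than of the data. Beyond it we can first locate the atoms with a quadratic score,
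$$H(\psi)=\sum_nh\big(\sqrt{SD}\,|\langle\psi,y_n\rangle|\big),\qquad h(u)=\big(\min\{u,3R\}^2-\alpha^2/16\big)_+ .$$

**Theorem 5.** *For every $\alpha$ and every $R$ there are $\kappa,\varepsilon_0,C>0$ with the following property. Assume that the coefficients are $(\alpha,R)$-sparse, that (3) holds and that $KDL/\kappa\le N\le e^L$. Then, except with probability $e^{-L}$, the bound (4) and the following statements hold.*

*(a) $\hat\Phi$ is the unique maximiser of $F_N$ on $\{\Psi:d(\Psi,\hat\Phi)\le\varepsilon_0\}$.*

*(b) Let $\Psi^0$ maximise $\min_kH(\psi_k)$ among all dictionaries of coherence at most $1/2$. Then $F_N$ has a unique maximiser on $\{\Psi:d(\Psi,\Psi^0)\le\varepsilon_0/2\}$, and it is a signed permutation of $\hat\Phi$.*

**Proof idea.** Mixing atoms preserves the sum of the squared responses, but pays the threshold several times. So mixtures lose under $H$ for every $R$, and the coherence constraint excludes repetitions. See Appendix A.5. ∎

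## 6 Discussion

The closest results are those on ITKM in Schnass (2018), where a nearly linear sample size already appears. They need an initialisation within distance $O(1/\sqrt{B\log K})$ and fresh signals in each iteration. Theorems 4 and 5 use one sample and no prior estimate of $\Phi$, and the radius in Theorem 5(a) does not depend on the dimensions. Conditions similar to (3), with $\mu\lesssim1/\log K$, are used for contraction results in Pali and Schnass (2023) and Ruetz and Schnass (2023). The former also observed that repeated atoms and equal mixtures of two atoms are the typical failures in experiments. These are the two kinds of competitor that our proof has to exclude.

Among global results, Sun and Huang (2025) need $O((K^2/d)\log(K^2/d))$ noiseless signals with sparse Gaussian coefficients. They obtain exact recovery and need no coefficient gap. Our sample size is smaller by the redundancy $K/d$, and we allow noise and approximate sparsity. Novikov and White (2023) treat noiseless signals and nearly tight frames with the restricted isometry property. They reach $S\approx d/\log^{6+o(1)}d$ in polynomial time with about $d^4$ signals. We know of no earlier global guarantee for overcomplete dictionaries that combines noise, sparsity $d/\log K$ and $O(K\log K)$ signals.

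There is little room left in the sample size. For $K=d$, any $K-2$ noiseless signals are fixed by a continuum of rotations, so they cannot determine $\Phi$. For unnormalised signals with Gaussian noise, Jung, Eldar and Görtz (2016) prove a minimax lower bound of order $K^2/(N\cdot\mathrm{SNR})$ on the squared Frobenius error. For $S\ge L$, (4) gives $K^2(1+1/\mathrm{SNR})/N$, which has the same order when $\mathrm{SNR}\le1$. Since the models differ, this is a comparison and not a minimax theorem.

Our results concern identification and do not provide an efficient way to find the maximiser. Whether polynomial time is possible at this sample size and sparsity remains open. Because (2) reduces the problem to single atoms, atom-by-atom methods such as those of Qu et al. (2020) and Christie et al. (2026) are natural starting points. The boundary case $R=1+\sqrt2$ is also open, and we have not optimised the constants.

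## Appendix A. Proofs

### A.1 Proof of Theorem 3

We use Bernstein's inequality in Hilbert space (Pinelis, 1994). For independent centred vectors with $\|Z_n\|_2\le b$ and $\sum\mathbb E\|Z_n\|_2^2\le V$, it states that
$$\mathbb P\big(\|\textstyle\sum Z_n\|_2\ge t\big)\le2\exp\big(-t^2/(2V+2bt/3)\big).$$

With $\Lambda_k=kC_r\gamma/K$, write
$$\Sigma_j=\Lambda_N(\phi_j+h_j),\qquad\Sigma_j-s_n(j)y_n=\Lambda_{N-1}(\phi_j+h_{jn}).$$
By (1), each centred summand has norm at most $2\sqrt{B+1}\le3\sqrt B$ and second moment at most $S/K$. Also $C_r\gamma\le\sqrt S$. Hence the first term of the stated probability bounds the chance that some $h_j$ or $h_{jn}$ has norm above $\varepsilon$.

Condition on a value of $h_{jn}$ with $\|h_{jn}\|_2\le\varepsilon$. This vector is independent of the $n$-th signal. So
$$\langle\phi_j+h_{jn},\Phi x_n+r_n\rangle-x_n(j)$$
is subgaussian with variance parameter at most
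$$(\mu+\varepsilon)^2+1.21\rho^2\le2.46\max\{\mu,\rho\}^2+5\varepsilon^2 .$$
The second term of the stated probability bounds the chance that one of these variables exceeds $t=0.425\beta$ in absolute value.

The omitted summand $s_n(j)y_n$ vanishes for $j\notin I_n$. For $j\in I_n$ it can only increase $s_n(j)\langle\Sigma_j,y_n\rangle$. So, up to a positive factor that does not depend on $j$,
$$s_n(j)\langle\hat\phi_j,y_n\rangle\ge\frac{c_S-t}{1+\varepsilon}\quad(j\in I_n),\qquad|\langle\hat\phi_j,y_n\rangle|\le\frac{c_{S+1}+t}{1-\varepsilon}\quad(j\notin I_n).$$
The first bound is strictly larger, because $\beta-2t>\sqrt2\,\varepsilon\ge\varepsilon(c_S+c_{S+1})$. Therefore $NF_N(\Psi)=\sum_j\langle\psi_j,\Sigma_j\rangle$ near $\hat\Phi$, and this function has its unique maximum at $\hat\Phi$. Finally, $\|\hat\phi_j-\phi_j\|_2\le2\|h_j\|_2$. ∎

*Comparison with Schnass (2015).* Put $\nu=\max\{\mu,\rho\}$ and $a_0=150K^2S(\sqrt B+1)/(C_r\beta\gamma)$. The main theorem there assumes
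$$\tilde\varepsilon\le\frac{\beta}{9/4+9\sqrt{\log a_0}},\qquad\nu^2\le\frac{\beta^2}{72\log(a_0\log a_0)} .$$
Its error bound is at least $\varepsilon'=\max\{\tilde\varepsilon,\frac{16}{150}a_0\beta e^{-\beta^2/(72\nu^2)}\}$.

Take $\varepsilon=\varepsilon'/100$ and $q=a_0\beta/\varepsilon$. The hypotheses give $\beta/\varepsilon\ge900\sqrt{\log a_0}$, and hence $\beta^2/\varepsilon^2\ge10^5\log q$. The definition of $\varepsilon'$ gives $\beta^2/\nu^2\ge72\log(q/1000)$. Choose
$$N=1+\Big\lceil\frac{6K(S+\varepsilon\sqrt{SB})\log q}{C_r^2\gamma^2\varepsilon^2}\Big\rceil .$$
Then $NK=O(K^{-2}q^2\log q)$, and both exponentials in Theorem 3 are $O(q^{-5/2})$. The failure probability is thus $O(K^{-2})$.

### A.2 Typical Signals and the Oracle Dictionary

In A.2–A.5 we assume $(\alpha,R)$-sparsity, (3) and $KDL/\kappa\le N\le e^L$. Let $\delta=\frac\alpha8(1-(\sqrt2-1)R)$ if $R<1+\sqrt2$, and $\delta=\alpha/8$ otherwise. Fix
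$$\varepsilon_0=2\delta/R,\qquad\zeta=\varepsilon_0^2/32,\qquad\eta=10^{-5}\alpha^3\zeta/R^2 .$$
Constants $C$, and those in $O(\cdot)$, depend only on $\alpha$ and $R$. They do not depend on $\kappa$, which is chosen last and sufficiently small.

We rescale so that the large coefficients have order one:
$$\chi=\sqrt S\,c,\qquad X=\sqrt S\,x,\qquad v=\sqrt S(\Phi x+r),\qquad W=\min\Big\{2,\sqrt{D/(1+\|r\|_2^2)}\Big\}.$$
Let $m=NS/K$ be the expected number of signals that use a given atom, and let $M=4\sqrt{SD}$. The assumptions give
$$\alpha\le\chi_S\le1,\qquad\chi_1\le R,\qquad\chi_{S+1}\le\chi_S-8\delta,$$
$$SDL\le\kappa m,\qquad S/K\le\kappa,\qquad1/\kappa\le K\le N\le e^L .$$

Each event that we discard has probability at most $Ce^{-10L}$, and we discard at most $Ce^{2L}$ of them. For small $\kappa$ their union has probability at most $e^{-L}$. We write *whp* for statements that hold outside these events.

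We will use the following form of Bernstein's inequality. Let $Z_n$ be adapted, with $\mathbb E_{n-1}(e^{|Z_n|}-1-|Z_n|)\le q$. Then $\mathbb E_{n-1}e^{\lambda(Z_n-\mathbb E_{n-1}Z_n)}\le e^{\lambda^2q}$ for $|\lambda|\le1$. By Markov's inequality, except with probability $2e^{-t}$,
$$\Big|\sum_{n\le N}(Z_n-\mathbb E_{n-1}Z_n)\Big|\le2\sqrt{Nqt}+t .\tag{5}$$
In particular, consider $N$ i.i.d. variables that are bounded by $C$ and non-zero with probability at most $CS/K$. Whp their sum is within $C\sqrt{mL}$ of its mean.

**Lemma 6.** *Let $V=\langle a,X\rangle+\sqrt S\langle z,r\rangle$, where $\|a\|_\infty\le1/R$, $\|a\|_2^2\le B\lambda^2$ and $\|z\|_2\le\lambda$. Then*
$$\mathbb Ee^V\le e^{\kappa\lambda^2/L}\qquad\text{and}\qquad\mathbb E(e^V\mid j\in I)\le e^{1+2\kappa\lambda^2/L}.$$

*Proof.* Fix $c$. The entries of a uniformly permuted sequence are negatively associated (Joag-Dev and Proschan, 1983). In particular, the expectation of a product of non-negative increasing functions of distinct entries is at most the product of the expectations. Using $e^{u/2}\le1+u$ on $[0,1]$, we get
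$$\mathbb Ee^{\langle a,X\rangle}\le\mathbb E_p\prod_ke^{a_k^2\chi_{p(k)}^2/2}\le\prod_k\Big(1+\frac{Sa_k^2}K\Big)\le e^{SB\lambda^2/K}.$$
The noise contributes at most $e^{S\rho^2\lambda^2/2}$, so (3) gives the first claim. Conditionally on $p(j)$, the $j$-th factor is at most $e$. The other factors are treated as before, with $S/(K-1)\le2S/K$ in place of $S/K$. ∎

We record two consequences. First, let $\vartheta=\kappa^{1/4}/L$, and suppose that $\|a\|_\infty\le\vartheta$, $\|a\|_2^2\le B$ and $\|z\|_2\le1$. For small $\kappa$ the lemma applies to $\pm(20L/\eta)V$ and gives
$$\mathbb E\exp\Big(\frac{20L}\eta(|V|-\eta)\Big)\le2e^{-19L}.\tag{6}$$
Second, define $\|u\|_\Phi=\max\{R\|\Phi^\star u\|_\infty,\|u\|_2/\sqrt L\}$, which is at most $R\|u\|_2$. For $\|u\|_\Phi\le1$,
$$\mathbb Ee^{|\langle u,v\rangle|}\le6,\qquad\mathbb E\big(e^{|\langle u,v\rangle|}\mid j\in I\big)\le41 .\tag{7}$$

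**Lemma 7.** *Except with probability $e^{-17L}$, a signal is typical, meaning that*
$$\|\Phi^\star v-X\|_\infty\le\eta,\qquad W\ge\tfrac12,\qquad Wv=\sqrt{SD}\,y,\qquad\|y\|_2^2\le3,\qquad\|v\|_2\le M .$$

*Proof.* Since $\mu\le\vartheta$, the first property follows from (6) and a union bound over the $K$ coordinates.

Let $U=40\kappa/L$. By (3), $\mathbb P(r(i)^2>U)\le2e^{-20L}$ and $\mathbb E(r(i)^2-U)_+\le4e^{-20L}$. The sum $\sum_i\min\{r(i)^2,U\}$ has variance at most $UD$. By the classical Bernstein inequality, it is within $D/2$ of its mean except with probability $2e^{-1/(10U)}\le2e^{-20L}$. Outside these events $D/4\le1+\|r\|_2^2\le4D$, which gives the second and third properties.

For fixed $c$ and $p$, the variable $f=\|\Phi x\|_2^2-1$ is a polynomial of degree two in $\sigma$, with $\mathbb Ef^2\le2\mu^2$. Such polynomials satisfy $\|f\|_{L^q}\le(q-1)\|f\|_{L^2}$ for $q\ge2$ (Bonami, 1970). Taking $q=20L$ gives $\mathbb P(f>1)\le(30L\mu)^{20L}\le e^{-20L}$. The last two properties now follow from (1). ∎

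Whp all $N$ signals are typical, and we use this from now on. Expectations are always taken under the original, unconditioned law.

Let $\bar W=\mathbb EW\in[1/3,2]$, $\bar\chi=\gamma/\sqrt S\in[\alpha,1]$ and $\Lambda=m\bar W\bar\chi$. Write
$$b_j=\sum_ns_n(j)W_nv_n=\Lambda\phi_j+\Delta_j .$$
Then $\mathbb E\Delta_j=0$, and for typical signals $\hat\phi_j=b_j/\|b_j\|_2$.

**Lemma 8.** *Whp the following hold for all $j$ and $n$.*

*(a) $|\langle\phi_j,\Delta_j\rangle|\le C\sqrt{mL}$ and $\|\Delta_j\|_2^2=m\big(SD+O(\sqrt{SDL}+L)\big)$.*

*(b) $\|b_j\|_2=\sqrt{\Lambda^2+mSD}+O(\sqrt{mL})$. In particular, $\|b_j\|_2=\Lambda(1+O(\sqrt\kappa))$.*

*(c) $|\langle\hat\phi_j,v_n\rangle-X_n(j)|\le2\eta$.*

*Proof.* Fix $j$ and let $\xi_n=s_n(j)W_nv_n-\frac\Lambda N\phi_j$. Let $u_n$ be predictable vectors with $\|u_n\|_\Phi\le A$ for a constant $A$. By (7), we can apply (5) to $Z_n=s_n(j)W_n\langle u_n,v_n\rangle/(2A)$ with $q=41S/K$. So whp
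$$\Big|\sum_n\langle u_n,\xi_n\rangle\Big|\le CA\sqrt{mL}.\tag{8}$$
The choice $u_n=\phi_j$ proves the first claim of (a).

By (1) and Lemma 7, the sum $\sum_n|s_n(j)|\min\{\|y_n\|_2^2,3\}$ has mean $m+O(1)$. Whp it therefore equals $m+O(\sqrt{mL})$. Expanding the squares, we obtain
$$Q:=\sum_n\|\xi_n\|_2^2=SD\big(m+O(\sqrt{mL})\big)+O(m^2/N)=m\big(SD+O(\sqrt{SDL})\big).$$
The partial sums $P_k=\sum_{n\le k}\xi_n$ satisfy
$$\|P_k\|_2^2=\sum_{n\le k}\|\xi_n\|_2^2+2\sum_{n\le k}\langle P_{n-1},\xi_n\rangle .\tag{9}$$
Let $T=C_1\sqrt{m(SD+L)}$. Put $u_n=P_{n-1}$ if $\max_{k<n}\|P_k\|_2\le T$, and $u_n=0$ otherwise. If some $\|P_k\|_2$ exceeded $T$, then (8) and (9) at the first such $k$ would give $T^2\le Q+CT\sqrt{mL}$, with $C$ independent of $C_1$. This is false for large $C_1$. Hence $u_n=P_{n-1}$ for all $n$, and $\|\Delta_j\|_2^2=Q+O(T\sqrt{mL})$. This proves (a).

Part (b) follows because (a) gives $\|b_j\|_2^2=\Lambda^2+mSD+O(m\sqrt{mL})$.

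For (c), condition on a typical $n$-th signal, for which $\|v_n\|_\Phi\le C+M/\sqrt L$. Apply (8) with the vector $v_n$ to the other signals. Whp
$$|\langle\Delta_j,v_n\rangle|\le|\langle\xi_n,v_n\rangle|+C\big(\sqrt{mL}+M\sqrt m\big)\le C\sqrt\kappa\,m,$$
where we used $|\langle\xi_n,v_n\rangle|\le CM^2$. With (b) this gives $\langle\hat\phi_j,v_n\rangle=\langle\phi_j,v_n\rangle+O(\sqrt\kappa)$, and (c) follows from typicality. ∎

Since $\|\hat\phi_j-\phi_j\|_2\le2\|\Delta_j\|_2/\Lambda$, part (a) proves (4). In particular $d(\hat\Phi,\Phi)\le C\sqrt\kappa\le\varepsilon_0/4$.

If $SD\ge CL$, the component of $b_j$ orthogonal to $\phi_j$ has squared norm at least $mSD/2$, while $\|b_j\|_2\le3m$. This proves the lower bound in Theorem 4(a).

### A.3 Three Uniform Estimates

The first estimate says that a small set of signals cannot have a large total response. Bounds of this form are familiar from Adamczak et al. (2010).

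**Lemma 9.** *Whp, for all $\psi\in\mathbb R^d$ and all $J\subseteq\{1,\dots,N\}$,*
$$\sum_{n\in J}|\langle\psi,v_n\rangle|\le\|\psi\|_2\big(M\sqrt{|J|}+28RL|J|\big).$$

*Proof.* Fix $J$ of size $k\ge1$ and signs $\epsilon_n$, and put $T=M\sqrt k+28RLk$. It suffices to show that $\|\sum_J\epsilon_nv_n\|_2\le T$.

Let $u_n$ be the partial sum preceding $n$, set to zero once some partial sum has exceeded $T$ in norm. By (7), $\mathbb E\exp\big(\sum_J|\langle u_n,v_n\rangle|/(RT)\big)\le6^k$. So $\sum_J|\langle u_n,v_n\rangle|\le14RTLk$ except with probability $e^{-12kL}$. At a first partial sum exceeding $T$, the expansion (9) would give $T^2<kM^2+28RTLk\le T^2$, a contradiction. The union bound over $J$ and the signs costs $\sum_k(2N)^ke^{-12kL}\le Ce^{-10L}$. ∎

The next lemma is the main estimate. It compares the score of any vector with the score it would get if each coefficient acted alone. The compression step is the perceptron argument, in the spirit of Littlestone and Warmuth (1986) and Zhang (2002).

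**Lemma 10.** *Let $g:[0,\infty)\to[0,\infty)$ be non-decreasing, $2$-Lipschitz and zero on $[0,4\eta]$. It may depend on $(c,r)$, and $g_n$ denotes its copy for the $n$-th signal. For $0<\theta\le\varepsilon\le1$ let*
$$\mathcal C=\{\psi:\|\psi\|_2\le\varepsilon,\ \|\Phi^\star\psi\|_\infty\le\theta\}.$$
*Then whp*
$$\sup_{\psi\in\mathcal C}\sum_ng_n(|\langle\psi,v_n\rangle|)\le\frac NK\sup_a\,\mathbb E\sum_{i,j=1}^Kg(|a_j|\chi_i+4\eta)+C\sqrt\kappa\,\varepsilon^2m,$$
*where $a$ ranges over all vectors with $\|a\|_2\le(1+\eta)\varepsilon$ and $\|a\|_\infty\le\theta$.*

*Proof.* If $\varepsilon M\le\eta$, the left hand side vanishes. Otherwise put $\ell=\lfloor\varepsilon^2M^2/\eta^2\rfloor\ge1$, and note that $\ell L\le C\kappa\varepsilon^2m$.

*Step 1: compression.* Given $\psi\in\mathcal C$, start from $\tilde\psi=0$. As long as some $n$ has $|\langle\psi-\tilde\psi,v_n\rangle|>\eta$, add $\pm\eta M^{-2}v_n$ to $\tilde\psi$, with the sign of this inner product, and project onto the convex set $\mathcal C$.

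Each step lowers $\|\psi-\tilde\psi\|_2^2$ by at least $\eta^2/M^2$. So after at most $\ell$ steps we have $|\langle\psi-\tilde\psi,v_n\rangle|\le\eta$ for all $n$. By Lemma 9, the signals used in these steps contribute at most
$$2\varepsilon\big(M\sqrt\ell+28RL\ell\big)\le C\kappa\varepsilon^2m$$
to the sum.

There are at most $(2N+1)^\ell\le e^{2\ell L}$ sequences of signed indices. Each fixed sequence defines a vector $\tilde\psi\in\mathcal C$ that is independent of the unused signals. We fix a sequence and condition on the signals it uses.

*Step 2: large and small inner products.* Let $A=\{j:|\langle\phi_j,\tilde\psi\rangle|>\vartheta\}$. Let $a$ equal $\Phi^\star\tilde\psi$ on $A$ and zero elsewhere. By Gershgorin's theorem and $|A|\le\|a\|_2^2/\vartheta^2$,
$$\|a\|_2^2\le(1+\mu|A|)\varepsilon^2\le\varepsilon^2+\sqrt\kappa\,\|a\|_2^2 .$$
So $a$ is admissible in the supremum. Write $\langle\tilde\psi,v\rangle=U+V$ with $U=\langle a,X\rangle$. Then $V$ satisfies (6). Every $\psi$ that produces our sequence obeys
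$$g_n(|\langle\psi,v_n\rangle|)\le g_n(|U_n|+2\eta)+2(|V_n|-\eta)_+ .$$

*Step 3: concentration.* Let $t=12\ell L$. By (6), $\mathbb Ee^{(|V|-\eta)_+}\le1+2e^{-19L}$. So the sum of $(|V_n|-\eta)_+$ over the unused signals is at most $t$, except with probability $2e^{-t}$.

Next, $Z=g(|U|+2\eta)/(2R)$ satisfies $0\le Z\le|U|/R$. The computation in Lemma 6 gives $\mathbb E\cosh(U/R)\le e^{S\|a\|_2^2/K}$. Therefore
$$\mathbb E(e^Z-1-Z)\le2\,\mathbb E\big(\cosh(U/R)-1\big)\le16\varepsilon^2S/K .$$
Now apply (5). Except with total probability $4e^{-t}$, the unused signals contribute at most
$$N\,\mathbb Eg(|U|+2\eta)+C\sqrt\kappa\,\varepsilon^2m .$$
The union bound over all sequences costs $4e^{-10\ell L}$.

*Step 4: the expectation.* Fix $(c,r)$. Let $f$ be the convolution of $g(|\cdot|+3\eta)$ with a fixed smooth even probability density supported on $[-\eta,\eta]$. Then $f$ is even, $\|f^{(4)}\|_\infty\le C$, and
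$$g(|u|+2\eta)\le f(u)\le g(|u|+4\eta).$$
In particular $f(0)=0$. Consider
$$e(z,u)=\tfrac12\big(f(z+u)+f(z-u)\big)-f(z)-f(u).$$
We have $e(z,0)=\partial_ue(z,0)=0$, and
$$|\partial_u^2e(z,u)|=\big|\tfrac12\big(f''(u+z)+f''(u-z)\big)-f''(u)\big|\le Cz^2 .$$
Hence $|e(z,u)|\le Cz^2u^2$. Averaging over one sign at a time gives
$$\mathbb E_\sigma f(U)\le\sum_jf(a_j\chi_{p(j)})+C\sum_{j<k}a_j^2a_k^2\chi_{p(j)}^2\chi_{p(k)}^2 .$$
Since $\mathbb E_p\chi_{p(j)}^2\chi_{p(k)}^2\le S^2/(K(K-1))$, we conclude that
$$N\,\mathbb Eg(|U|+2\eta)\le\frac NK\,\mathbb E\sum_{i,j}g(|a_j|\chi_i+4\eta)+C\varepsilon^4m\frac SK .$$
As $S/K\le\kappa$, the lemma follows. ∎

The last estimate will penalise repeated atoms. Adamczak (2016) uses the contraction principle in the same way for a related bound. We write $u(I)=\sum_{j\in I}u_j$.

**Lemma 11.** *Whp every $u\in\mathbb R^K$ with $\sum_ju_j=0$ satisfies*
$$\sum_n|u(I_n)|\ge\frac m{3\sqrt S}\|u\|_1 .$$

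*Proof.* Generate $I$ as follows. Draw $2S$ distinct indices $i_1,k_1,\dots,i_S,k_S$ uniformly, and keep one from each pair according to a random sign $\epsilon_l$. Given the pairs, $u(I)$ is a constant plus the symmetric variable $\frac12\sum_l\epsilon_l(u_{i_l}-u_{k_l})$. Khintchine's inequality and Cauchy–Schwarz give
$$\mathbb E|u(I)|\ge\frac1{\sqrt{8S}}\sum_l\mathbb E|u_{i_l}-u_{k_l}|\ge\sqrt{\frac S8}\,\frac{\|u\|_1}K .$$
The last step uses Jensen's inequality and $\mathbb E(u_{k_l}\mid i_l)=-u_{i_l}/(K-1)$.

Let $Z=\sup_{\|u\|_1\le1}\big|\sum_n(|u(I_n)|-\mathbb E|u(I)|)\big|$. We use symmetrisation and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12). Inside the expectation of a convex increasing function, the first replaces centring by random signs, and the second removes $1$-Lipschitz maps that fix zero. Each costs a factor $2$ in the argument. With $\lambda=\sqrt{L/m}\le1/4$ we obtain
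$$\mathbb Ee^{\lambda Z}\le\mathbb E\exp\Big(4\lambda\max_j\Big|\sum_n\epsilon_n\mathbf 1_{j\in I_n}\Big|\Big)\le2K\Big(1+\frac{16\lambda^2S}K\Big)^N\le2e^{17L}.$$
So whp $Z\le27\sqrt{mL}\le27\sqrt\kappa\,m/\sqrt S$. Since $1/\sqrt8>1/3$, the claim follows. ∎

### A.4 Proof of Theorem 4(a)

The error bounds were proved after Lemma 8, so it remains to identify the maximisers. The argument is deterministic once the finitely many events named below hold.

Let $\tau=\chi_S-4\delta$, with copies $\tau_n$ and mean $\bar\tau$. Call a sequence $t=(t_n)$ *admissible* if $|t_n-\tau_n|\le\eta$ for all $n$. It may depend on the data in any way. Define
$$G^t(\psi)=\sum_nW_n\big(|\langle\psi,v_n\rangle|-t_n\big)_+,\qquad\mathcal F=N\sqrt{SD}\,F_N .$$

By Lemma 8(c), every admissible $t$ satisfies
$$s_n(j)\langle\hat\phi_j,v_n\rangle\ge t_n+3\delta\quad(j\in I_n),\qquad|\langle\hat\phi_j,v_n\rangle|\le t_n-3\delta\quad(j\notin I_n).\tag{10}$$
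So (2), applied to $v_n$ with threshold $t_n$, is an equality at $\hat\Phi$. Summing with the weights $W_n$, we get for every $\Psi\in\mathcal D$
$$\mathcal F(\Psi)-\mathcal F(\hat\Phi)\le\sum_kG^t(\psi_k)-\sum_jG^t(\hat\phi_j),\tag{11}$$
where
$$G^t(\hat\phi_j)=\|b_j\|_2-\sum_{n:\,j\in I_n}W_nt_n .\tag{12}$$

Apply (5) to the sums in (12) for $t=\tau$ and $t=\tau+\eta$, and use Lemma 8(b). Whp there is a number $\bar G$, independent of $j$, such that for all $j$ and all admissible $t$
$$|G^\tau(\hat\phi_j)-\bar G|\le C\sqrt{mL},\qquad G^t(\hat\phi_j)\ge m\bar W(\bar\chi-\bar\tau-\eta)-C\sqrt\kappa\,m .\tag{13}$$

*Step 1: near atoms, for any $R$.* Apply Lemma 10 with $g(u)=W(u-3\delta)_+$ and $\theta=\varepsilon=2^{-k}\varepsilon_0$ for $k\ge0$. Only the $O(L)$ values with $\varepsilon M>\eta$ require discarding an event. The expectation in the lemma is zero, because $\varepsilon_0R+4\eta\le3\delta$. Hence
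$$\sum_nW_n\big(|\langle z,v_n\rangle|-3\delta\big)_+\le C\sqrt\kappa\,m\|z\|_2^2\qquad\text{whenever }\|z\|_2\le\varepsilon_0 .$$

The function $(|\cdot|-t_n)_+$ is $1$-Lipschitz. By (10), it is affine with slope $s_n(j)$ within $3\delta$ of $\langle\hat\phi_j,v_n\rangle$. So for a unit vector $\psi=\hat\phi_j+z$,
$$G^t(\psi)\le G^t(\hat\phi_j)+\langle z,b_j\rangle+2\sum_nW_n\big(|\langle z,v_n\rangle|-3\delta\big)_+ .$$
We have $\langle z,b_j\rangle=-\frac12\|b_j\|_2\|z\|_2^2$ and $\|b_j\|_2\ge\alpha m/4$. Therefore
$$G^t(\psi)\le G^t(\hat\phi_j)-\frac{\alpha m}{10}\|\psi-\hat\phi_j\|_2^2\qquad\text{if }\|\psi-\hat\phi_j\|_2\le\varepsilon_0 .\tag{14}$$

*Step 2: far atoms, for $R<1+\sqrt2$.* Call a unit vector *far* if its distance to every $\pm\hat\phi_j$ exceeds $\varepsilon_0/2$. Its distance to every $\pm\phi_j$ is then at least $\varepsilon_0/4$, so $\|\Phi^\star\psi\|_\infty\le1-\zeta$.

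Apply Lemma 10 with $\varepsilon=1$, $\theta=1-\zeta$ and $g(u)=W(u-\tau+\eta)_+$. We have to bound
$$A_i=\sum_j\big(|a_j|\chi_i-\tau'\big)_+,\qquad\tau'=\tau-5\eta\in[\chi_S-5\delta,\ \chi_S-4\delta].$$
For $i>S$ we have $A_i=0$. For $i\le S$, the definition of $\delta$ gives
$$(\sqrt2-1)\chi_i\le\chi_S-8\delta\le\tau'-3\delta .$$
Let $k$ be the number of positive terms in $A_i$.

- If $k=0$, then $A_i\le\chi_i-\tau'-4\delta$.
- If $k=1$, then $A_i\le\chi_i-\tau'-\alpha\zeta$.
- If $k\ge2$, then $\sqrt k\le1+(k-1)(\sqrt2-1)$ and $\eta R\le\delta$ give
$$A_i\le(1+\eta)\sqrt k\,\chi_i-k\tau'\le\chi_i-\tau'+\delta-2\delta(k-1)\le\chi_i-\tau'-\delta .$$

In all cases $A_i\le\chi_i-\tau'-\alpha\zeta$. So every far $\psi$ and every admissible $t$ satisfy
$$G^t(\psi)\le m\bar W(\bar\chi-\bar\tau+5\eta-\alpha\zeta)+C\sqrt\kappa\,m\le\min_jG^t(\hat\phi_j)-\frac{\alpha\zeta m}{10},\tag{15}$$
where the second inequality uses (13).

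*Step 3: repeated atoms.* Let $\Psi\in\mathcal D$. For each $k$, let $\pm\hat\phi_{\pi(k)}$ be a signed oracle atom closest to $\psi_k$, and let $d_k\le\sqrt2$ be its distance. Since $G^t$ is even, (14) and (15) give
$$G^t(\psi_k)\le G^t(\hat\phi_{\pi(k)})-\frac{\alpha\zeta m}{20}d_k^2 .$$

Put $u_j=|\pi^{-1}(j)|-1$, so that $\sum_ju_j=0$. Choose the admissible thresholds
$$t_n=\tau_n+\eta\operatorname{sign}u(I_n).$$
By (12), (13), Lemma 11 and $W_n\ge1/2$,
$$\sum_ju_jG^t(\hat\phi_j)=\sum_ju_j\big(G^\tau(\hat\phi_j)-\bar G\big)-\eta\sum_nW_n|u(I_n)|\le\Big(C\sqrt\kappa-\frac\eta6\Big)\frac m{\sqrt S}\|u\|_1 .$$
For small $\kappa$, (11) now yields
$$\mathcal F(\hat\Phi)-\mathcal F(\Psi)\ge\frac{\eta m}{12\sqrt S}\|u\|_1+\frac{\alpha\zeta m}{20}\sum_kd_k^2 .$$

If $u=0$, then $\pi$ is a permutation and $\sum_kd_k^2\ge d_s(\Psi,\hat\Phi)^2$. Otherwise $\|u\|_1\ge2\ge d_s(\Psi,\hat\Phi)^2$. Dividing by $N\sqrt{SD}$, we arrive at
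$$F_N(\hat\Phi)-F_N(\Psi)\ge\frac{d_s(\Psi,\hat\Phi)^2}{CK\sqrt D}\qquad\text{for all }\Psi\in\mathcal D .\tag{16}$$
Since $F_N$ is invariant under signed permutations, this proves the claim. ∎

### A.5 Proof of Theorem 5

The bound (4) was proved for every $R$. Part (a) follows from (11) and (14) with $t=\tau$.

For (b) we show that every $\hat\phi_j$ has a larger value of $H$ than every far vector. Apply Lemma 10 with $\varepsilon=1$, $\theta=1-\zeta$ and $g(u)=h(Wu)/(6R)$. Put $z_i=W\chi_i\le2R$ and $\omega=\alpha^2\zeta/128$. We have to bound
$$A_i'=\sum_jh(|a_j|z_i+8\eta).$$

A term is positive only if $|a_j|z_i\ge\alpha/8$, and then $|a_j|z_i+8\eta\le(1+64\eta/\alpha)|a_j|z_i$. Note that
$$(1+64\eta/\alpha)^2(1+\eta)^2\le1+140\eta/\alpha\le1+\zeta .$$
If exactly one term is positive, then $z_i\ge\alpha/8$ and $A_i'\le(1-\zeta)z_i^2-\alpha^2/16$. If at least two are positive, then $A_i'\le z_i^2+560R^2\eta/\alpha-\alpha^2/8$. In all cases $A_i'\le(z_i^2-\alpha^2/16-2\omega)_+$. So for far $\psi$,
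$$H(\psi)\le\frac NK\,\mathbb E\sum_i\big(z_i^2-\alpha^2/16-2\omega\big)_++C\sqrt\kappa\,m .$$

On the other hand, Lemma 8(c) and $16R\eta\le\omega$ give
$$H(\hat\phi_j)\ge\sum_n\big(W_n^2X_n(j)^2-\alpha^2/16-\omega\big)_+ .$$
These summands are bounded. By Markov's inequality they are non-zero with probability at most $64S/(\alpha^2K)$. So by (5), whp
$$H(\hat\phi_j)\ge\frac NK\,\mathbb E\sum_i\big(z_i^2-\alpha^2/16-\omega\big)_+-C\sqrt\kappa\,m .$$
If $i\le S$ and $W\ge1/2$, then $z_i^2\ge\alpha^2/4$. The two main terms therefore differ by at least $m\omega/2$, and the comparison holds for small $\kappa$.

The coherence of $\hat\Phi$ is at most $\mu+\varepsilon_0/2\le1/2$, so $\hat\Phi$ competes in the first stage. Hence no atom of $\Psi^0$ is far. Two atoms within $\varepsilon_0/2$ of the same pair $\pm\hat\phi_j$ would violate the coherence constraint. Thus $d_s(\Psi^0,\hat\Phi)\le\varepsilon_0/2$.

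The second-stage ball therefore contains a signed permutation of $\hat\Phi$, and it lies within distance $\varepsilon_0$ of that permutation. Part (a) finishes the proof. ∎

### A.6 Proof of Theorems 2 and 4(b)

Now $\kappa$ is fixed, so constants may depend on it. Note that $D\le2K$ and $0\le F_N\le2K^{3/2}$.

Let $N_0=\lfloor e^L\rfloor$. If $N_0<KDL/\kappa$, then $K^2e^{-L/3}\ge\kappa/4$, and both claims follow from $d_s\le\sqrt2$. So assume that the preceding sections apply to samples of size $N_0$.

Selecting the true supports shows that $\mathcal F(\Phi)\ge\sum_j\langle\phi_j,b_j\rangle$, while (10) gives $\mathcal F(\hat\Phi)=\sum_j\|b_j\|_2$. By (4) and $\|b_j\|_2\le3m$, both $F_{N_0}(\hat\Phi)-F_{N_0}(\Phi)$ and $d(\hat\Phi,\Phi)^2$ are at most $CK^2Le^{-L}$. Combine this with (16) and
$$d_s(\Psi,\hat\Phi)^2\ge\tfrac12d_s(\Psi,\Phi)^2-d(\hat\Phi,\Phi)^2,$$
and take expectations. The exceptional event costs at most $2K^{3/2}e^{-L}$. We obtain, for all $\Psi\in\mathcal D$,
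$$F_\infty(\Phi)-F_\infty(\Psi)\ge\frac{d_s(\Psi,\Phi)^2}{CK^{3/2}}-CK^2Le^{-L}.\tag{17}$$
At a global maximiser of $F_\infty$ the left hand side is not positive. This proves Theorem 2.

Finally, let $N>e^L$. Both $F_N$ and $F_\infty$ are $2K^{3/2}$-Lipschitz with respect to $d(\cdot,\cdot)$, and $\mathcal D$ has a $1/N$-net with at most $(3N)^{Kd}$ points. As in Schnass (2015), Hoeffding's inequality and a union bound show that, except with probability $1/N\le e^{-L}$,
$$\sup_{\mathcal D}|F_N-F_\infty|\le CK^{5/2}\sqrt{\frac{\log N}N}\le CK^{5/2}\sqrt L\,e^{-L/2}.$$
By (17), every global maximiser $\tilde\Psi$ of $F_N$ then satisfies
$$d_s(\tilde\Psi,\Phi)^2\le CK^4\sqrt L\,e^{-L/2}\le CK^4e^{-2L/5}.$$
This proves Theorem 4(b). ∎
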